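\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}
\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ka}{\kappa}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}
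\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title{Orbital integrals and the Bernstein center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a local non-archimedean field of any characteristic. We determine which elements of the Bernstein center convolve every invariant distribution with compactly generated support, such as an orbital integral, into the center. They are the elements vanishing at all cuspidal data with a non-trivial stabilizer in the Weyl group. This proves the common denominator conjecture of Braverman--Kazhdan. It also shows that one inclusion in their conjectural endoscopic description of the denominators always holds, while the other can fail. In the appendix we answer a question of Kazhdan--Varshavsky on induced unipotent classes over an arbitrary infinite field.
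\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent Let $F$ be a local non-archimedean field of arbitrary characteristic, and let $G$ be the group of $F$-points of a connected reductive group $\bo{G}$. Write $\C{H}(G)$ for the Hecke algebra of $G$, $\C{H}(G)_G$ for its cocenter, and $\C{Z}(G)$ for the Bernstein center. Thus $\C{Z}(G)$ consists of the invariant distributions $z$ satisfying $z*\C{H}(G)\subset\C{H}(G)$. It is also the algebra of regular functions on the variety $\Om(G)$ of cuspidal data $(L,\si)$.

The center of the group algebra of a finite group is spanned by the class sums. Their analogs for $G$, the orbital integrals, usually do not belong to $\C{Z}(G)$. Call an invariant distribution {\em bounded} if it is supported on the conjugates of a compact set. Orbital integrals are bounded, and the geometric parabolic induction of Kazhdan--Varshavsky \cite{KV} preserves boundedness. To compare the two classes of distributions, Braverman and Kazhdan \cite{BK} introduced the ideal of {\em common denominators}
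\[
\C{J}_G:=\{z\in\C{Z}(G)\mid z*\alpha\in\C{Z}(G)\text{ for every bounded }\alpha\}.
\]
They conjectured that $\C{J}_G$ contains a non-zero-divisor \cite[Conj 1.1]{BK}, and they proposed a description of $\C{J}_G$ in terms of endoscopy and Fargues--Scholze parameters \cite[Conj 1.5]{BK}. They proved both statements for products of general linear groups and for $SL_2$.

Here we compute $\C{J}_G$ for every $G$. Call a cuspidal datum $(L,\si)$ {\em singular} if $\si$ is fixed by a non-trivial element of $N_G(L)/L$. Our main result (Theorem \ref{T:main}) is the equality
\[
\C{J}_G=\{z\in\C{Z}(G)\mid z\text{ vanishes at every singular cuspidal datum}\}.
\]
The first conjecture follows. Moreover, every orbital integral acquires a Fourier transform, which is a rational function on $\Om(G)$, regular away from the singular data, with a denominator independent of the orbit. As for the second conjecture, we show that the endoscopic ideal is always contained in $\C{J}_G$, and that the inclusion is strict for $GL_2$ over a quaternion algebra.

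The equality comes from a geometric property of the cocenter. A double coset $KgK$ may contain elements whose eigenvalues are much smaller than the size of $g$. We show that this disappears in the cocenter after convolving with an element $z$ vanishing at the singular data. Namely, the class of $z*1_{KgK}$ is carried by elements whose Newton point is within a bounded distance of the Cartan projection of $g$. For example, let $\gamma\in PGL_2(F)$ be regular elliptic, let $q$ be the size of the residue field, and let $N_n$ be the number of vertices of the tree which $\gamma$ moves by $n$. If $z$ is the discriminant, the assertion gives the relation $q^{-1}N_{n+2}-2N_n+qN_{n-2}=0$ for large $n$.

Apart from \cite{BK}, the closest earlier results concern $SL_2$. There Sally and Shalika \cite{SS} computed the Fourier transforms of orbital integrals, and Moy and Tadi\'c \cite{MT} found combinations of orbital integrals lying in the center. For general $G$ in characteristic zero, Arthur \cite{Ar2} showed that regular semisimple orbital integrals have smooth Fourier transforms on the tempered spectrum.

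The argument of \cite{BK} for $GL_N$ writes a bounded distribution, at each level, as a sum of distributions induced from the centers of Levi subgroups. We do not use any description of bounded distributions. Instead we work in the endomorphism algebra of an induced projective generator, and show that $z$ turns all ``off-diagonal" terms into commutators. The main external input is Bernstein's stabilization theorem. The use of Hattori--Stallings traces in this setting follows Dat \cite{Da}, and the splitting of endomorphisms over the function field is familiar from the work of Heiermann \cite{He}.

The appendix concerns another problem about parabolic induction. Let $F$ be any infinite field, $P=MU$ a parabolic subgroup, and $C\subset M$ a unipotent conjugacy class. It is asked in \cite[A.15]{KV} whether the rational classes which meet $CU$ and lie in the induced geometric class of Lusztig--Spaltenstein \cite{LS} are independent of $P$. This was proved there for local and for algebraically closed fields. We prove it for all $F$. The stronger question \cite[A.2]{KV}, about all classes meeting $CU$, is not settled here.

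The plan is the following. In Section 1 we fix notation and state the main theorem. Section 2 contains the commutator lemma, and in Section 3 we translate it into an identity in the cocenter. In Section 4 we deduce that vanishing at the singular data is sufficient. In Section 5 we use parabolic induction to show that it is necessary. Section 6 contains the applications.

\section{The cocenter and the center}

\begin{Emp}\label{E:not}
{\bf Notation.} (a) Algebraic groups over $F$ are written in boldface, and their groups of $F$-points in ordinary type. We view $\C{H}(G)$ as the convolution algebra of smooth complex measures with compact support. Let $\dt_g$ be the unit mass at $g$, and let $\dt_K$ be the Haar probability measure on a compact subgroup $K$. For $K$ compact and open, we set
\[
\C{H}(G,K):=\dt_K*\C{H}(G)*\dt_K,\qquad T^K_g:=\dt_K*\dt_g*\dt_K.
\]

(b) The cocenter $\C{H}(G)_G$ is the space of coinvariants for conjugation or, equivalently, the quotient of $\C{H}(G)$ by the span of commutators. The class of $h$ is denoted by $[h]$. A class {\em lives on} a subset $Y\subset G$ if it has a representative with support in $Y$. The linear dual $\wh{C}^G(G)$ of the cocenter is the space of invariant generalized functions. An element of $\wh{C}^G(G)$ is {\em bounded} if its support is contained in the union of the conjugates of a compact set.

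(c) Let $\Rep(G)$ be the category of smooth complex representations. For a parabolic subgroup $P=MU$, we denote by $\ov{P}=M\ov{U}$ its opposite, and by $\un{i}_P$ and $\un{r}_P$ the normalized induction and Jacquet functors. Let $\epsilon$ be the positive character of $M$ such that $V_U=\un{r}_P(V)\otimes\epsilon$.

(d) For a Levi subgroup $L$, let $\bo{A}_L$ be its maximal split central torus, $X(L)$ the complex torus of unramified characters, and $L^0$ their common kernel. The Lie algebra of $X(L)$ is the complexification of the real space $\fa_L^*$ spanned by the rational characters of $\bo{L}$. The group $W(L):=N_G(L)/L$ acts faithfully on $\fa_L^*$.
\end{Emp}

\begin{Emp}\label{E:center}
{\bf The Bernstein center} (see \cite{Be1,Re}).
(a) Let $\si$ be an irreducible cuspidal representation of $L$. Let $D$ be the variety of its unramified twists, and let $W_D\subset W(L)$ be the stabilizer of $D$. The quotients $D/W_D$ are the connected components of $\Om(G)$, and $\C{Z}(G)$ is the product of the algebras $\C{O}(D)^{W_D}$. We write $z_D$ for the component of $z\in\C{Z}(G)$.

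(b) The algebra $\C{O}(D)$ is the center of the block of $\Rep(L)$ attached to $D$. For $\tau$ in this block, $z$ acts on $\un{i}_P(\tau)$ by $\un{i}_P(z_D)$.

(c) We set $D^{\sing}:=\bigcup_{1\neq w\in W_D}D^w$. By \ref{E:not}(d), it is a proper closed subset of $D$. The images of these sets form the {\em singular locus} $\Om(G)^{\sing}$.
\end{Emp}

\begin{Emp}\label{E:central}
{\bf Central generalized functions.} Fix a Haar measure on $G$, so that a smooth measure has a value at each point. To an invariant distribution $\alpha$ we attach the functional $\la_{\alpha}(h):=(\alpha*h)(1)$. This identifies invariant distributions with $\wh{C}^G(G)$, and it respects boundedness. We have $\la_{z*\alpha}=z\la_{\alpha}$, where $(z\la)(h):=\la(z*h)$.

We call $\la$ {\em central} if $\la=\la_y$ for some $y\in\C{Z}(G)$. Note that $\la_{\alpha}(T^K_g)=(\alpha*\dt_K)(g^{-1})$. Hence $\la$ is central if and only if the function $g\mapsto\la(T^K_g)$ has compact support for every $K$.
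\end{Emp}

\begin{Emp}\label{E:cartan}
{\bf The Cartan projection and the Newton point.} (a) Fix a maximal split torus $\bo{S}$, a minimal parabolic subgroup $P_0=M_0U_0$ with $M_0=Z_G(\bo{S})$, and a special maximal compact subgroup $K_0$ attached to the apartment of $\bo{S}$. Equip $\fa:=X_*(\bo{S})\otimes\B{R}$ with a Weyl invariant Euclidean norm. Let $\fa^+$ be the closed dominant cone, and let $\varpi$ be a uniformizer.

The Cartan projection $\ka:G\to\fa^+$ is proper and $K_0$-biinvariant. We normalize it by $\ka(\xi(\varpi))=\xi$ for dominant $\xi\in X_*(\bo{S})$. It satisfies (see \cite[Lem 2.3]{Ka})
\begin{equation}\label{Eq:lip}
|\ka(xy)-\ka(y)|\leq|\ka(x)|,\qquad |\ka(xy)-\ka(x)|\leq|\ka(y)|.
\end{equation}

(b) The {\em Newton point}, or Jordan projection, of $g$ is $\nu(g):=\lim_{n\to\infty}\ka(g^n)/n$ (see \cite{Ben}). It records the absolute values of the eigenvalues of $g$. By (\ref{Eq:lip}), $\nu$ is invariant under conjugation, and $|\nu(g)|\leq|\ka(g)|$.
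\end{Emp}

\begin{Thm}\label{T:main}
For $z\in\C{Z}(G)$, the following conditions are equivalent.

(i) The function $z$ vanishes on $\Om(G)^{\sing}$.

(ii) For every compact open subgroup $K\subset G$ there is a constant $C$ such that, for all $g\in G$, the class $[z*T^K_g]$ lives on the set $\{x\in G:|\nu(x)-\ka(g)|\leq C\}$.

(iii) For every bounded $\la\in\wh{C}^G(G)$, the element $z\la$ is central. In other words, $z\in\C{J}_G$.
\end{Thm}

The proof occupies Sections 2--5.

\section{Commutators in filtered bimodules}

\begin{Emp}\label{E:bimod}
{\bf Set-up.} (a) Let a finite group $W$ act faithfully on a smooth connected affine complex variety $D$, and set $\C{O}:=\C{O}(D)$. For $w\in W$, let $I_w\subset\C{O}$ be the ideal generated by the elements $c-w(c)$. It defines the fixed point scheme $D^w$, which is smooth. Hence $I_w$ is a radical ideal.

(b) A {\em wall} is an irreducible component of $D^{\sing}:=\bigcup_{w\neq1}D^w$ of codimension one in $D$. We assume that each wall is fixed pointwise by only one non-trivial element of $W$. Let $I\subset\C{O}$ be the ideal of functions vanishing on all the walls. It is invertible.

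(c) Let $E$ be an $\C{O}$-bimodule with a finite filtration, having one subquotient $E_w$ for each $w\in W$. We assume that $E_w$ is a finitely generated projective left $\C{O}$-module, that $xc=w(c)x$ for $x\in E_w$ and $c\in\C{O}$, and that $E_1$ is a sub-bimodule of $E$. We denote by $[\C{O},E]$ the span of the elements $cx-xc$.
\end{Emp}

\begin{Lem}\label{L:comm}
If $z\in\C{O}^W$ vanishes on $D^{\sing}$, then $zE\subset E_1+[\C{O},E]$.
\end{Lem}

\begin{proof}
Let $\B{K}$ be the fraction field of $\C{O}$. The left module $E$ is finitely generated and projective, so it embeds into $E_{\B{K}}:=\B{K}\otimes_{\C{O}}E$. Let $\rho(c)$ denote right multiplication by $c$. On the subquotients of $E_{\B{K}}$, these operators act through the pairwise distinct homomorphisms $w:\C{O}\to\B{K}$. By the Chinese remainder theorem, $E_{\B{K}}=\bigoplus_wE_{\B{K},w}$, where $\rho(c)=w(c)$ on $E_{\B{K},w}$. Moreover, $E_{\B{K},1}=\B{K}\otimes_{\C{O}}E_1$. Fix $x\in E$ and write $x=\sum_w x_w$ accordingly.

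{\bf Step 1.} We have $Ix_w\subset E$ for every $w$.

Since $\C{O}$ is normal and $E$ is projective, it is enough to check this at the generic point of each irreducible divisor $H\subset D$. For $w'\neq w$, the elements $w(c)-w'(c)$ generate the radical ideal $I_{w'w^{-1}}$. So we can choose $c_{w'}\in\C{O}$ such that $w(c_{w'})-w'(c_{w'})$ has order $1$ along $H$ if $w'w^{-1}$ fixes $H$ pointwise, and order $0$ otherwise. The projector onto $E_{\B{K},w}$ is
\[
\prod_{w'\neq w}\frac{\rho(c_{w'})-w'(c_{w'})}{w(c_{w'})-w'(c_{w'})}.
\]
The numerator preserves $E$. By \ref{E:bimod}(b), the denominator has order $1$ along $H$ if $H$ is a wall, and order $0$ otherwise.

{\bf Step 2.} We have $z\in I_wI$ for every $w\neq1$.

The non-trivial element fixing a wall acts by $-1$ on its conormal line. Since $z$ is invariant and vanishes on the wall, it vanishes there to order at least two. Hence $zI^{-1}\subset I$, so the ideal $zI^{-1}$ vanishes on the walls. Away from the walls this ideal is generated by $z$. Therefore it vanishes on all of $D^{\sing}$, and so it lies in the radical ideal $I_w$.

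{\bf Step 3.} For $y\in E\cap E_{\B{K},w}$ we have $cy-yc=(c-w(c))y$. Thus $I_w\cdot(E\cap E_{\B{K},w})\subset[\C{O},E]$. By Steps 1 and 2, we get $zx_w\in[\C{O},E]$ for $w\neq1$. Finally, $zx_1\in E\cap E_{\B{K},1}$ by Step 1. This intersection equals $E_1$, because $E/E_1$ is torsion free.
\end{proof}

\begin{Emp}\label{E:gen}
{\bf Projective generators.} Let $L$, $\si$ and $D$ be as in \ref{E:center}. The compactly induced representation
\[
\Si:=\operatorname{ind}_{L^0}^L(\si|_{L^0})\cong\si\otimes\C{O}(X(L))
\]
is a finitely generated projective generator of the block of $D$. The center $\C{O}(D)$ acts on it through the finite \'etale map $X(L)\to D$. For a parabolic subgroup $R\subset G$ with Levi factor $L$, we have algebra maps $\C{O}(D)\to\End_L(\Si)\to\End_G(\un{i}_R\Si)$.
\end{Emp}

\begin{Cor}\label{C:comm}
Set $E:=\End_G(\un{i}_R\Si)$. If $z\in\C{Z}(G)$ vanishes on $\Om(G)^{\sing}$, then $zE\subset\End_L(\Si)+[\C{O}(D),E]$.
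\end{Cor}

\begin{proof}
By \ref{E:center}(b), $z$ acts on $E$ as $z_D$. So it suffices to verify the assumptions of \ref{E:bimod} for $W=W_D$.

The tangent bundle of $D$ is equivariantly identified with $D\times(\fa_L^*\otimes\B{C})$. So the action is faithful, and the pointwise stabilizer of a wall acts faithfully on the normal line. It acts there by the determinant on the real space $\fa_L^*$, hence it has order two.

By Frobenius reciprocity, $E=\Hom_L(\un{r}_R\un{i}_R\Si,\Si)$. By the geometric lemma \cite[2.12]{BZ}, $\un{r}_R\un{i}_R\Si$ has a filtration, functorial in the cuspidal representation $\Si$, with subquotients ${}^w\Si$ for $w\in W(L)$. Its last quotient is the adjunction map to $\Si$. All the ${}^w\Si$ are projective. Hence $E$ has a bimodule filtration with subquotients
\[
E_w=\Hom_L({}^w\Si,\Si)=\Hom_{L^0}({}^w\si,\si)\otimes\C{O}(X(L)),
\]
whose first term is $E_1=\End_L(\Si)$. These are finitely generated projective left $\C{O}(D)$-modules, and they vanish for $w\notin W_D$. For $w\in W_D$, the endomorphism of ${}^w\Si$ induced by $c\in\C{O}(D)$ is the action of the central element $w(c)$. Thus $xc=w(c)x$ on $E_w$.
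\end{proof}

\section{Traces and Jacquet functors}

\begin{Emp}\label{E:trace}
{\bf The Hattori--Stallings trace.} (a) Call a functor from $\Rep(G)$ to vector spaces {\em small} if it has the form $\Hom_G(\Pi,-)$ with $\Pi$ finitely generated and projective. The basic example is $\Phi_K(V):=V^K$, and $\End(\Phi_K)=\C{H}(G,K)$.

(b) For a small functor $\Phi$ and a sufficiently small $K$, there are finitely many morphisms $u_k:\Phi_K\to\Phi$ and $v_k:\Phi\to\Phi_K$ with $\sum_k u_kv_k=1$. For $\phi\in\End(\Phi)$ we set
\[
\tr(\phi):=\sum_k[v_k\phi u_k]\in\C{H}(G)_G.
\]
This is independent of the choices and $\C{Z}(G)$-linear. It satisfies $\tr(uv)=\tr(vu)$ for morphisms $u:\Phi\to\Phi'$ and $v:\Phi'\to\Phi$ of small functors.
\end{Emp}

\begin{Emp}\label{E:good}
{\bf Positive elements.} (a) Let $\alpha_1,\ldots,\alpha_r$ be the simple roots of $\bo{S}$. Choose $\omega_i\in X_*(\bo{S})$ with $\langle\alpha_i,\omega_i\rangle>0$ and $\langle\alpha_j,\omega_i\rangle=0$ for $j\neq i$. Set $a_i:=\omega_i(\varpi)$ and $\La_G:=\{\xi(\varpi):\xi\in X_*(\bo{A}_G)\}$. For $J\subset\{1,\ldots,r\}$ and $n\geq0$, set
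\[
\La_J(n):=\La_G\cdot\Bigl\{\prod_{i\in J}a_i^{n_i}: n_i\geq n\Bigr\},\qquad \La^+:=\La_{\{1,\ldots,r\}}(0).
\]
The standard parabolic subgroup {\em of type $J$} is the one whose Levi factor $M$ is the centralizer of the $\omega_i$, $i\in J$. Thus $\La_J(0)$ lies in the center $Z(M)$. The element $a_J:=\prod_{i\in J}a_i$ contracts $U$, and $a_J^{-1}$ contracts $\ov{U}$.

(b) For subgroups $K,H\subset G$, write $K_H:=K\cap H$. Assume that a compact open subgroup $K$ has an Iwahori decomposition $K=K_UK_MK_{\ov{U}}$. Call $m\in M$ {\em positive} if $mK_Um^{-1}\subset K_U$ and $m^{-1}K_{\ov{U}}m\subset K_{\ov{U}}$. Positive elements form a monoid $M_K^+\supset K_M$.

Let $p:V^K\to\un{r}_P(V)^{K_M}$ be the projection. Writing $\dt_K=\dt_{K_U}*\dt_{K_M}*\dt_{K_{\ov{U}}}$, we get for $m,m'\in M^+_K$
\begin{equation}\label{Eq:pos}
T^K_m*T^K_{m'}=\dt_K*\dt_m*\dt_{K_M}*\dt_{m'}*\dt_K,\qquad p\,T^K_m=\epsilon(m)\,T_m^{K_M}\,p.
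\end{equation}

(c) Call $K\subset K_0$ {\em good} if, for every standard parabolic subgroup, $K$ has an Iwahori decomposition and $\La^+\subset M_K^+$. Good subgroups form a basis of neighborhoods of $1$; one can take the Moy--Prasad subgroups of $K_0$. For good $K$, (\ref{Eq:pos}) applied to $P_0$ gives $T^K_a*T^K_{a'}=T^K_{aa'}$ for $a,a'\in\La^+$.
\end{Emp}

In the rest of this section $P=MU$ is the standard parabolic subgroup of type $J$.

\begin{Emp}\label{E:stab}
{\bf Stabilization.} (a) Let $K$ be good. Bernstein's stabilization theorem (see \cite{Be2}, \cite{Bu}, \cite[VI.9]{Re}) provides an integer $N=N(K)$ with the following property. For every $V\in\Rep(G)$, the map $p$ sends the image of $(T^K_{a_J})^N$ isomorphically onto $\un{r}_P(V)^{K_M}$.

The inverse of this isomorphism is a morphism of functors $s:\Phi_{K_M}\circ\un{r}_P\to\Phi_K$ with $ps=1$. For $m\in a_J^NM_K^+$, the element $T^K_m$ is divisible on the left by $(T^K_{a_J})^N$, by (\ref{Eq:pos}). Hence
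\begin{equation}\label{Eq:stab}
T^K_m=s\,p\,T^K_m=\epsilon(m)\,s\,T^{K_M}_m\,p\qquad\text{for }m\in a_J^NM^+_K.
\end{equation}

(b) By (a), if $\Psi$ is a small functor on $\Rep(M)$, then $\Psi\circ\un{r}_P$ is a small functor on $\Rep(G)$. The trace of an element $f\in\C{H}(M,K_M)$ on $\Phi_{K_M}\circ\un{r}_P$ does not change when $K$ shrinks, and it vanishes on commutators. So it defines a map $j_P:\C{H}(M)_M\to\C{H}(G)_G$. For $\psi\in\End(\Psi)$, the trace of $\psi$ on $\Psi\circ\un{r}_P$ equals $j_P(\tr\psi)$. Taking traces in (\ref{Eq:stab}), we get
\begin{equation}\label{Eq:j}
j_P([T^{K_M}_m])=\epsilon(m)^{-1}[T^K_m]\qquad\text{for }m\in a_J^NM^+_K.
\end{equation}

(c) Each $b\in Z(M)$ acts on the identity functor of $\Rep(M)$. Hence it acts on $\Psi$ and on $\Psi\circ\un{r}_P$, commuting with all morphisms that come from morphisms of functors on $\Rep(M)$.
\end{Emp}

\begin{Prop}\label{P:key}
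Let $z\in\C{Z}(G)$ vanish on $\Om(G)^{\sing}$, let $\Psi$ be a small functor on $\Rep(M)$, and let $\phi\in\End(\Psi\circ\un{r}_P)$. Then there exists $f\in\C{H}(M)$ such that
\[
z\cdot\tr(b\phi)=j_P([\dt_b*f])\qquad\text{for all }b\in Z(M).
\]
\end{Prop}

\begin{proof}
Consider the functors $\Hom_L(\Si,\un{r}_Q(-))$ on $\Rep(M)$, where $Q\subset M$ is a parabolic subgroup with Levi factor $L$, and $\Si$ is as in \ref{E:gen}. They are small, by \ref{E:stab}(b) for the group $M$. No irreducible representation is killed by all of them, so the objects representing them generate $\Rep(M)$.

Thus we can write $1_{\Psi}=\sum_ku_kv_k$ with $v_k:\Psi\to\Psi_k$ and $u_k:\Psi_k\to\Psi$, where each $\Psi_k$ is of this form. By \ref{E:stab}(c), $\tr(b\phi)=\sum_k\tr(b\,v_k\phi u_k)$. So we may assume that $\Psi=\Hom_L(\Si,\un{r}_Q(-))$.

Let $R\subset G$ be the parabolic subgroup opposite to $QU$. By the second adjointness theorem \cite{Be2,Bu,Re}, we have $\Psi\circ\un{r}_P\cong\Hom_G(\un{i}_R\Si,-)$, functorially in $\Si$. Therefore $\End(\Psi\circ\un{r}_P)$ is the opposite of the algebra $E$ of Corollary \ref{C:comm}, and we can write
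\[
z\phi=\psi+\sum_k[c_k,\phi_k].
\]
Here $\phi_k\in\End(\Psi\circ\un{r}_P)$, while $\psi$ and the $c_k$ come from endomorphisms of $\Si$, hence from endomorphisms of $\Psi$. In particular $c_k$ commutes with $b$, so $b[c_k,\phi_k]=[c_k,b\phi_k]$ has trace zero. We conclude that $z\cdot\tr(b\phi)=j_P(\tr(b\psi))$, where the last trace is taken on $\Psi$. Any representative $f$ of $\tr(\psi)\in\C{H}(M)_M$ has the required property.
\end{proof}

\section{Concentration of Newton points}

\begin{Lem}\label{L:newton}
Let $P=MU$ be of type $J$, and let $K$ be good. Let $m\in M$ and $b\in\La_J(0)$ satisfy $bm\in M^+_K$. Then $|\nu(x)-\ka(b)|\leq|\ka(m)|$ for every $x\in KbmK$.
\end{Lem}

\begin{proof}
By (\ref{Eq:pos}) and induction, $x^n\in K(mK_M)^nb^nK$. We have $K\subset K_0$ and $\ka(b^n)=n\ka(b)$. So (\ref{Eq:lip}) gives $|\ka(x^n)-n\ka(b)|\leq n|\ka(m)|$.
\end{proof}

\begin{Prop}\label{P:conc}
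Let $z$ vanish on $\Om(G)^{\sing}$, let $K$ be good, and let $h\in\C{H}(G,K)$. There is a constant $C$ such that, for all $a\in\La^+$, the class $[z*T^K_a*h]$ lives on $\{x:|\nu(x)-\ka(a)|\leq C\}$.
\end{Prop}

\begin{proof}
Call a subset of $\La^+$ {\em controlled} if one constant works for all its elements.

{\bf Step 1.} For every $J$ and every $a_0\in\La^+$, the set $a_0\La_J(n)$ is controlled for some $n$.

Let $P=MU$ be of type $J$, and set $\phi:=p\,(T^K_{a_0}*h)\,s\in\End(\Phi_{K_M}\circ\un{r}_P)$. For $b\in\La_J(N)$, formula (\ref{Eq:stab}) gives
\[
[T^K_{a_0b}*h]=[T^K_b*T^K_{a_0}*h]=\epsilon(b)\tr(b\phi).
\]
By Proposition \ref{P:key}, there is $f\in\C{H}(M)$, independent of $b$, such that
\[
[z*T^K_{a_0b}*h]=\epsilon(b)\,j_P([\dt_b*f]).
\]
Choose a good $K'$ with $f\in\C{H}(M,K'_M)$. Then $f$ is a linear combination of finitely many elements $T^{K'_M}_{m_k}$. For a suitable $n\geq N$ we have $bm_k\in a_J^{N(K')}M^+_{K'}$ for all $k$ and all $b\in\La_J(n)$. For such $b$, (\ref{Eq:j}) shows that $j_P([\dt_b*f])$ is a linear combination of the classes $[T^{K'}_{bm_k}]$. By Lemma \ref{L:newton}, the constant $|\ka(a_0)|+\max_k|\ka(m_k)|$ works.

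{\bf Step 2.} The whole of $\La^+$ is controlled.

Identify $\La^+/\La_G$ with $\B{Z}_{\geq0}^r$, and embed it into the compact space $(\B{Z}_{\geq0}\cup\{\infty\})^r$. Given a point $(n_i)$ of this space, set $J:=\{i:n_i=\infty\}$ and $a_0:=\prod_{i\notin J}a_i^{n_i}$. Then $a_0\La_J(n)$ is the preimage in $\La^+$ of an open neighborhood of the point. By Step 1 and compactness, $\La^+$ is a finite union of controlled sets.
\end{proof}

\begin{Emp}
\begin{proof}[Proof of the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Assume (i), and fix $K$. By the Cartan decomposition, $G=B\La^+B$ for a compact set $B$. As $x,y$ run over $B$, the measures $h_1:=\dt_K*\dt_x$ and $h_2:=\dt_y*\dt_K$ run over a finite set. Choose a good $K'$ such that all of them lie in $\C{H}(G,K')$. For $g=xay$ with $a\in\La^+$, we have $T^K_g=h_1*T^{K'}_a*h_2$, and hence
\[
[z*T^K_g]=[z*T^{K'}_a*h_2*h_1].
\]
By (\ref{Eq:lip}), $|\ka(g)-\ka(a)|$ is bounded. So (ii) follows from Proposition \ref{P:conc}.

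Now assume (ii), and let $\la$ be bounded. By \ref{E:cartan}(b), $|\nu|$ is bounded by some constant $C'$ on the support of $\la$. Hence $(z\la)(T^K_g)=0$ whenever $|\ka(g)|>C+C'$. Since $\ka$ is proper, $z\la$ is central by \ref{E:central}.
\end{proof}
\end{Emp}

\section{Induced generalized functions and the singular locus}

\noindent To prove the remaining implication, we attach a bounded generalized function to each irreducible component of the singular locus.

\begin{Emp}\label{E:ind}
{\bf Notation.} (a) Let $P=MU\subset G$ be a parabolic subgroup. We use the induction map $i_M^G:\wh{C}^M(M)\to\wh{C}^G(G)$ of \cite[3.9, 6.1]{KV}. It takes the character of $\tau$ to the character of $\un{i}_P(\tau)$ \cite[Cor 6.3]{KV}. By construction, if $\beta$ has support $Y$, then $i_M^G(\beta)$ is supported on the union of the conjugates of $YU$. This union is closed, since $G/P$ is compact.

(b) A {\em virtual representation} is an element of the Grothendieck group of representations of finite length. A virtual representation $\tau$ of $M$ is {\em cuspidal} if $\un{r}_Q(\tau)=0$ for all proper parabolic subgroups $Q\subset M$. For $f\in\C{O}(X(M))$, we define $\la_{\tau,f}\in\wh{C}^G(G)$ by
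\[
\la_{\tau,f}(h):=\int f(\chi)\Tr(h,\un{i}_P(\tau\otimes\chi))\,d\chi,
\]
where the integral is taken over the unitary $\chi\in X(M)$.
\end{Emp}

\begin{Lem}\label{L:bounded}
If $\tau$ is cuspidal, then $\la_{\tau,f}$ is bounded.
\end{Lem}

\begin{proof}
First we show that the character $\Theta_{\tau}$ vanishes near each $g\in M$ which is not compact modulo $Z(M)$. This is the argument of Deligne \cite{De} and Casselman \cite{Ca}. We recall it because we need the conclusion for generalized functions.

By \cite{De} (see also \cite[Prop 2.3]{MS}), there is a proper parabolic subgroup $Q=M'V\subset M$ with the following properties: $g$ lies in $M'$ and is compact modulo $Z(M')$, $g$ contracts $V$, and $g^{-1}$ contracts $\ov{V}$. Thus $g$ translates some point of the extended building of $M'$ by a central vector. Let $K_n$, $n\geq1$, be the Moy--Prasad subgroups of $M$ at this point. They are normal in $K_1$, form a basis of neighborhoods of $1$, and have Iwahori decompositions with respect to $Q$.

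Every $m\in g(K_1\cap M')$ normalizes $K_n\cap M'$, is positive, and satisfies $\bigcup_k m^{-k}(K_n\cap V)m^k=V$. For an admissible representation $\pi$, the projection $p:\pi^{K_n}\to\un{r}_Q(\pi)^{K_n\cap M'}$ is surjective by Jacquet's lemma. The last property of $m$ shows that $T^{K_n}_m$ is nilpotent on its kernel. So by (\ref{Eq:pos}), the trace of $T^{K_n}_m$ on $\pi$ is $\epsilon(m)$ times the trace of $m$ on $\un{r}_Q(\pi)^{K_n\cap M'}$.

As $\un{r}_Q(\tau)=0$, we get $\Theta_{\tau}(\dt_y*\dt_{K_n})=0$ for all $n$ and all $y$ which are $K_1$-conjugate to an element of $g(K_1\cap M')$. These $y$ form a neighborhood of $g$, because $\Ad g-1$ is invertible on $\Lie\bo{M}/\Lie\bo{M}'$ (compare \cite[Cor 2.6]{KV}). Hence $\Theta_{\tau}$ vanishes near $g$.

Now $\la_{\tau,f}=i_M^G(\beta)$, where $\beta$ is the product of $\Theta_{\tau}$ and a finitely supported function on $M/M^0$. An element which is compact modulo the center stabilizes a facet of the reduced building of $M$. There are finitely many orbits of facets, and the stabilizer of a facet meets each coset of $M^0$ in a compact set. So $\beta$ is supported on the conjugates of a compact set $B\subset M$.

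By \ref{E:ind}(a), $\la_{\tau,f}$ is supported on the conjugates of $BU$. Fix a compact open subgroup $U_1\subset U$. Each element of $BU$ is conjugate under $A_M$ to an element of the compact set $BU_1$, which finishes the proof.
\end{proof}

\begin{Emp}\label{E:planch}
{\bf The Plancherel density.} Let $L$ and $D$ be as in \ref{E:center}, and let $D^u\subset D$ be the set of unitary points. Fix a parabolic subgroup $R$ with Levi factor $L$. Harish-Chandra's function $\mu$ is continuous and $W_D$-invariant on $D^u$. We need two standard facts, valid in every characteristic.

(a) The Plancherel formula \cite{Wa} expresses $h(1)$ as a sum of integrals over families of representations induced from discrete series. Only finitely many families contribute for $h\in\C{H}(G,K)$. One of the terms is a positive multiple of $\int_{D^u}\mu(\si)\Tr(h,\un{i}_R\si)\,d\si$. The cuspidal supports of any other family meet $D/W_D$ inside a proper Zariski closed subset.

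(b) Let $\si\in D^u$ satisfy $\mu(\si)\neq0$. Let $M\supset L$ be a Levi subgroup, and let $Q\subset M$ be a parabolic subgroup with Levi factor $L$. Then $\End_M(\un{i}_Q\si)$ is a twisted group algebra of the stabilizer of $\si$ in $N_M(L)/L$. Indeed, no rank one factor of $\mu$ vanishes at $\si$, so this stabilizer is the $R$-group. The assertion is then the commuting algebra theorem of Harish-Chandra together with the Knapp--Stein dimension theorem (see \cite{Si} and \cite[\S1]{ABPS}).
\end{Emp}

\begin{Lem}\label{L:vanish}
Let $z\in\C{J}_G$ and $\si\in D^u$.

(a) If $\mu(\si)=0$, then $z_D(\si)=0$.

(b) Let $M\supsetneq L$ be a Levi subgroup. Assume that $M$ has a non-zero cuspidal virtual representation $\tau$, all of whose constituents have cuspidal support $(L,\si)$. Then $z_D(\si)=0$.
\end{Lem}

\begin{proof}
(a) Apply Lemma \ref{L:bounded} with $M=L$, $\tau=\si$ and $f=1$. We get $z\la_{\si,1}=\la_y$ for some $y\in\C{Z}(G)$. Choose $K$ such that $(\un{i}_R\si)^K\neq0$. The dimension of this space is constant along $D$. Choose a non-zero $c_0\in\C{O}(D)^{W_D}$ vanishing on the other families in \ref{E:planch}(a) which contribute for this $K$.

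Evaluate both sides on $c_0c*\dt_K$, where $c\in\C{O}(D)^{W_D}\subset\C{Z}(G)$. This gives
\[
\int_{D^u}c\,c_0\,(z_D-\gamma\,y_D\,\mu)=0
\]
for a constant $\gamma$ independent of $c$. The function $c_0(z_D-\gamma y_D\mu)$ is continuous and $W_D$-invariant. So it is orthogonal to all of $\C{O}(D)$, hence is zero. Since $c_0\neq0$ on a dense subset of $D^u$, we get $z_D=\gamma y_D\mu$ on $D^u$.

(b) By Lemma \ref{L:bounded}, for each $f$ we have $z\la_{\tau,f}=\la_y$ with $y\in\C{Z}(G)$. Since $\dim X(M)<\dim D$, some non-zero-divisor $c\in\C{Z}(G)$ vanishes at all the points $(L,\si\otimes\chi)$ with $\chi\in X(M)$. Then $c\la_{\tau,f}=0$. Hence $cy=0$, and $y=0$.

Since $f$ is arbitrary, we conclude that
\[
z_D(\si\otimes\chi)\Tr(h,\un{i}_P(\tau\otimes\chi))=0
\]
for all $h$ and all unitary $\chi\in X(M)$. By linear independence of characters, it remains to show that $\un{i}_P(\tau\otimes\chi)\neq0$ for a dense set of unitary $\chi$.

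As $\tau$ is cuspidal, the geometric lemma gives
\[
\un{r}_P\un{i}_P(\tau\otimes\chi)=\sum_{w\in W(M)}{}^w(\tau\otimes\chi).
\]
The group $A_M$ acts on all the constituents of $\tau$ by the same character, and $W(M)$ acts faithfully on $\fa_M^*$. So for generic $\chi$, the group $A_M$ acts on the summands by pairwise distinct characters, and the sum is non-zero.
\end{proof}

\begin{Emp}
\begin{proof}[Proof of the implication (iii)$\Rightarrow$(i)]
Let $z\in\C{J}_G$, and let $Y$ be an irreducible component of some $D^{\sing}$. We show in four steps that $z_D|_Y=0$.

{\bf Step 1: Choice of a point.} The variety $Y$ is a connected component of $D^w$ for some $w\neq1$. Hence it is an orbit of the identity component of $X(L)^w$. Every point of $D$ is uniquely a twist of a unitary point by a positive character. For a point of $Y$, this character is fixed by $w$, so it lies in that identity component. Therefore $Y$ has unitary points, and they are Zariski dense in $Y$.

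Thus it suffices to show that $z_D(\si)=0$ for every unitary $\si\in Y$ whose stabilizer $W_0\subset W_D$ fixes $Y$ pointwise. By Lemma \ref{L:vanish}(a), we may assume that $\mu(\si)\neq0$.

{\bf Step 2: The Levi subgroup.} For $1\neq w\in W_0$, the component of $D^w$ through $\si$ contains $Y$, and so equals $Y$. Hence all these $w$ have the same fixed space in $\fa_L^*$. Equivalently, the identity component $\bo{A}$ of $\bo{A}_L^w$ (with its reduced structure) does not depend on $w$. Let $M$ be the centralizer of $\bo{A}$.

Then $W_0\subset N_M(L)/L$. So $W_0$ fixes $\bo{A}_M$, and therefore $\bo{A}_M=\bo{A}$. It follows that $M\supsetneq L$, and that $W_0$ acts freely on the non-zero vectors of $\fa_L^*/\fa_M^*$.

{\bf Step 3: Two constituents.} By Step 2, the Sylow subgroups of $W_0$ are cyclic or generalized quaternion (see \cite[VI.9]{Br}). Such groups have trivial Schur multiplier, hence $H^2(W_0,\B{C}^{\times})=0$.

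Let $\C{P}$ be the set of parabolic subgroups of $M$ with Levi factor $L$, and let $Q_0\in\C{P}$. By \ref{E:planch}(b), $\End_M(\un{i}_{Q_0}\si)\cong\B{C}[W_0]$. This algebra is not simple, because $W_0\neq1$. So the unitary representation $\un{i}_{Q_0}\si$ has two non-isomorphic irreducible summands $\pi_1$ and $\pi_2$.

{\bf Step 4: A cuspidal virtual representation.} For $Q\in\C{P}$, let $n_Q(\pi_i)$ be the multiplicity of $\si$ in $\un{r}_Q(\pi_i)$. Let $P'\subsetneq M$ be a parabolic subgroup with Levi factor $M'\supset L$. The group $N_{M'}(L)/L$ fixes $\fa^*_{M'}\supsetneq\fa^*_M$, so it meets $W_0$ trivially.

By the geometric lemma, the unitary representation $\rho$ of $M'$ induced from $\si$ has only scalar endomorphisms, hence is irreducible. Thus $\rho$ is the only irreducible representation of $M'$ with cuspidal support $(L,\si)$. For the same reason, $\si$ occurs exactly once in each Jacquet module of $\rho$ with respect to $L$. Therefore
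\begin{equation}\label{Eq:mult}
n_Q(\pi_i)=[\un{r}_{P'}(\pi_i):\rho]\qquad\text{for all }Q\in\C{P}\text{ with }Q\subset P'.
\end{equation}

If $\dim\fa_L^*/\fa_M^*\geq2$, then any two adjacent elements of $\C{P}$ lie in a common $P'$. If this dimension is $1$, then the two elements of $\C{P}$ are exchanged by an element of $W_0$, which fixes $\si$. In both cases $n_i:=n_Q(\pi_i)$ is independent of $Q$. It is positive by Frobenius reciprocity.

Set $\tau:=n_2\pi_1-n_1\pi_2\neq0$. Consider any irreducible constituent of a proper Jacquet module of $\pi_1$ or $\pi_2$. Its cuspidal support is $M$-conjugate to $(L,\si)$. So after conjugating by an element of $M$, we may assume that it is $\rho$, for some $P'$ as above. By (\ref{Eq:mult}), its multiplicity in $\un{r}_{P'}(\tau)$ is $n_2n_1-n_1n_2=0$. Thus $\tau$ is cuspidal, and Lemma \ref{L:vanish}(b) gives $z_D(\si)=0$.
\end{proof}
\end{Emp}

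This completes the proof of Theorem \ref{T:main}. Virtual characters built from $R$-groups, as in Step 4, go back to Arthur \cite{Ar1}.

\section{Fourier transforms, orbital integrals, and endoscopy}

\begin{Cor}\label{C:BK}
(a) The ideal $\C{J}_G$ is radical and contains a non-zero-divisor. Thus \cite[Conj 1.1]{BK} holds for every $G$.

(b) For every bounded $\la\in\wh{C}^G(G)$, there is a unique regular function $\wh{\la}$ on $\Om(G)\smallsetminus\Om(G)^{\sing}$ with the following property. For each $z\in\C{J}_G$, the product $z\wh{\la}$ extends to a regular function on $\Om(G)$, and
\[
\la(z*h)=\int(z\wh{\la})(\pi)\Tr(h,\pi)\,d\pi\qquad\text{for all }h\in\C{H}(G),
\]
where $d\pi$ is the Plancherel measure.
\end{Cor}

\begin{proof}
(a) follows from Theorem \ref{T:main} and \ref{E:center}(c).

(b) For $z\in\C{J}_G$, write $z\la=\la_{y(z)}$ with $y(z)\in\C{Z}(G)$. By the Plancherel formula, the required identity says that $z\wh{\la}=y(z)$. For $z,z'\in\C{J}_G$ we have $z'y(z)=zy(z')$. So the functions $y(z)/z$ glue to a regular function on the complement of the zero set of $\C{J}_G$. This zero set is $\Om(G)^{\sing}$.
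\end{proof}

\begin{Emp}
{\bf Examples.} (a) For $GL_N$, each $W_D$ is a product of symmetric groups permuting the coordinates of $D$. So $\C{J}_G$ is generated by the discriminant, and we recover \cite[Thm 1.4]{BK}.

(b) Let $\bo{G}$ be split and adjoint, and let $D$ be the dual torus, which parametrizes the unramified principal series. The dual group is simply connected, so $D^{\sing}$ is the union of the kernels of its roots $\alpha$. An invariant function vanishing on a wall vanishes there to order at least two. Hence on this component $\C{J}_G$ is generated by $\prod_{\alpha}(1-\alpha)$.
\end{Emp}

In characteristic zero the ideal $\C{J}_G$ is already detected by the orbital integrals $O_{\gamma}$ of regular semisimple elements.

\begin{Cor}\label{C:orb}
Assume that $F$ has characteristic zero. Then $zO_{\gamma}$ is central for all regular semisimple $\gamma\in G$ if and only if $z$ vanishes on $\Om(G)^{\sing}$.
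\end{Cor}

\begin{proof}
Note that $z*T^K_g\in\C{H}(G,K)$. So by Theorem \ref{T:main} and \ref{E:central}, it suffices to show that a bounded $\la$ agrees on each $\C{H}(G,K)$ with a finite linear combination of the $O_{\gamma}$.

Let $Y\subset G$ be the preimage of a compact open set under the Chevalley map, chosen to contain the support of $\la$. There are finitely many conjugacy classes of maximal tori, and each torus is finite over the Chevalley space. So the regular semisimple elements $\gamma\in Y$ are conjugate into one compact set. By Howe's conjecture, proved by Clozel \cite{Cl}, the restrictions of the corresponding $O_{\gamma}$ to $\C{H}(G,K)$ span a finite-dimensional space.

If $h\in\C{H}(G,K)$ is killed by this space, then $[1_Yh]=0$ by the density theorem \cite[Thm B.1]{KV}. Thus $\la(h)=\la(1_Yh)=0$. Hence the restriction of $\la$ belongs to this space.
\end{proof}

\begin{Emp}\label{E:endo}
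{\bf The endoscopic ideal.} Let $\Psi_G$ be the Fargues--Scholze homomorphism \cite{FS} from the spectral Bernstein center to $\C{Z}(G)$. Call a semisimple parameter $\varphi:W_F\to{}^LG$ {\em exceptional} if it factors through an endoscopic datum whose dual group $\wh{H}$ satisfies
\[
\dim Z_{\wh{H}}(\varphi)<\dim Z_{\wh{G}}(\varphi).
\]
Braverman and Kazhdan define an ideal $\C{I}_G$ of the spectral center by determinantal equations for this condition \cite[\S4]{BK}. They conjecture that $\C{Z}(G)\cdot\Psi_G(\C{I}_G)=\C{J}_G$ \cite[Conj 1.5]{BK}. We only use that, by construction, the elements of $\C{I}_G$ vanish at the exceptional parameters.
\end{Emp}

\begin{Cor}\label{C:endo}
(a) For every $G$, we have $\C{Z}(G)\cdot\Psi_G(\C{I}_G)\subset\C{J}_G$.

(b) The inclusion is strict for $G=GL_2(\B{D})$, where $\B{D}$ is the quaternion division algebra over a $p$-adic field.
\end{Cor}

\begin{proof}
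We use that Fargues--Scholze parameters are compatible with isomorphisms, products and normalized parabolic induction \cite[Thm I.9.6]{FS}.

(a) By Theorem \ref{T:main}, it suffices to show that the parameter $\varphi:W_F\to{}^LL\subset{}^LG$ of a singular datum $(L,\si)$ is exceptional. Let $1\neq w\in W(L)$ fix $\si$. Under the identification $W(L)\cong N_{\wh{G}}({}^LL)/\wh{L}$, the element $w$ fixes the $\wh{L}$-conjugacy class of $\varphi$. So it has a representative in $Z_{\wh{G}}(\varphi)$. The semisimple part $s$ of this representative still represents $w$.

Set $\wh{H}:=Z_{\wh{G}}(s)^0$. Then $s$ and $\wh{H}\cdot\varphi(W_F)$ define an endoscopic datum through which $\varphi$ factors. The torus $(Z(\wh{L})^{W_F})^0$ lies in $Z_{\wh{G}}(\varphi)^0$. It does not lie in $\wh{H}$, because $w$ acts on it non-trivially. Hence $\varphi$ is exceptional.

(b) Take $L=\B{D}^{\times}\times\B{D}^{\times}$ and $\si=1\boxtimes|\operatorname{Nrd}|$. This datum is not singular, so some element of $\C{J}_G$ does not vanish at it. By \cite[Thm 1.0.3]{HKW}, its parameter is
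\[
\varphi=\bigl(|\cdot|^{-1/2}\oplus|\cdot|^{1/2}\bigr)\oplus\bigl(|\cdot|^{1/2}\oplus|\cdot|^{3/2}\bigr).
\]
The centralizer of $\varphi$ has dimension $6$ in $\wh{G}=GL_4$ and dimension $4$ in $\wh{H}=GL_2\times GL_2$. So $\varphi$ is exceptional, and all of $\Psi_G(\C{I}_G)$ vanishes at $(L,\si)$.
\end{proof}

\appendix
\section{On a question of Kazhdan--Varshavsky}

\begin{Emp}\label{E:LS}
{\bf Notation.} (a) In this appendix $\bo{G}$ is a connected reductive group over an arbitrary infinite field $F$, and $\bo{P}=\bo{M}\bo{U}$ is a parabolic subgroup. Let $C\subset M$ be a unipotent $M$-conjugacy class, and let $\bo{C}\subset\bo{M}$ be the corresponding $\bo{M}$-orbit.

Following \cite{KV}, let $C_{P;G}$ be the union of the $G$-conjugates of $CU$. Let $C^{\heartsuit}_{P;G}\subset C_{P;G}$ be the union of those $G$-conjugacy classes that are Zariski dense in $C_{P;G}$.

(b) By \cite[1.3, 2.2]{LS}, there is a unique geometric conjugacy class $\bo{O}\subset\bo{G}$ meeting $\bo{C}\bo{U}$ in a dense subset. It is independent of $\bo{P}$, and $\dim\bo{O}=\dim\bo{C}+2\dim\bo{U}$. Rational points are Zariski dense in $\bo{G}$, $\bo{M}$ and $\bo{U}$. Hence $C^{\heartsuit}_{P;G}=C_{P;G}\cap\bo{O}$.
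\end{Emp}

The next result answers \cite[Question A.15]{KV}.

\begin{Thm}\label{T:LS}
The set $C^{\heartsuit}_{P;G}$ is the same for all parabolic subgroups $\bo{P}$ with Levi factor $\bo{M}$.
\end{Thm}

As in \cite{KV}, we deform along the center of $\bo{M}$. For related independence results over algebraically closed fields, see \cite{Am}. The additional point is to control rational classes under specialization.

For $x,y\in\bo{C}(F)$, write $x\rightsquigarrow y$ if there is an arc $\gamma\in\bo{C}(F[[t]])$ with $\gamma(0)=y$ which is $\bo{M}(F((t)))$-conjugate to $x$.

\begin{Lem}\label{L:arc}
Let $F$ be a finitely generated field. If $x\rightsquigarrow y$ and $y\rightsquigarrow x$, then $x$ and $y$ are $M$-conjugate.
\end{Lem}

\begin{proof}
Let $\gamma=axa^{-1}$, with $a\in\bo{M}(F((t)))$, be an arc such that $\gamma(0)=y$. Let $\bo{Z}\subset\bo{M}$ be the scheme-theoretic centralizer of $x$, so that $\bo{C}=\bo{M}/\bo{Z}$. Let $\bo{Z}'\subset\bo{Z}$ be its largest smooth subgroup. These two groups have the same points in every separable field extension of $F$ \cite[Lem C.4.1]{CGP}.

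{\bf Step 1.} The point $a\bo{Z}'$ of $\bo{M}/\bo{Z}'$ extends to $F[[t]]$.

If $F$ is perfect, then $\bo{Z}'=\bo{Z}_{\mathrm{red}}$. So $\bo{M}/\bo{Z}'\to\bo{C}$ is finite, and the assertion is clear.

Otherwise $F$ has characteristic $p$ and a finite $p$-basis $b_1,\ldots,b_d$. Set $F_n:=F^{p^n}$, and let $\C{R}_n$ denote Weil restriction from $F$ to $F_n$. Consider the rings
\[
A_n:=\ov{F}\otimes_{F_n}F=\ov{F}[e_1,\ldots,e_d]/(e_i^{p^n}),\qquad e_i:=1\otimes b_i-b_i\otimes1,
\]
and $A:=\varprojlim A_n=\ov{F}[[e_1,\ldots,e_d]]$. We view them as $F$-algebras through the second factor. The derivations $\partial/\partial e_i$ show that the $b_i$ remain $p$-independent in the fraction field of $A$. So this field is separable over $F$, and $\bo{Z}(A)=\bo{Z}'(A)$.

The groups $\bo{Z}(A_n)=(\C{R}_n\bo{Z})(\ov{F})$ form an inverse system of algebraic groups over $\ov{F}$, with limit $\bo{Z}(A)$. Images of algebraic homomorphisms are closed, so this system satisfies the Mittag-Leffler condition. Hence for large $n$, the image of $\bo{Z}(A_n)$ in $\bo{Z}(\ov{F})$ equals the image of $\bo{Z}'(A)$. By smoothness, this image is $\bo{Z}'(\ov{F})$.

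Fix such an $n$, and let $\bo{Z}''$ be the schematic image of the adjunction map $(\C{R}_n\bo{Z})_F\to\bo{Z}$. Then $\bo{Z}''_{\mathrm{red}}=\bo{Z}'$, so the map $\bo{M}/\bo{Z}'\to\bo{M}/\bo{Z}''$ is finite.

Now view $x$ and $y$ as $F_n$-points of $\C{R}_n\bo{C}$, and view arcs as $F_n[[t]]$-points. Let $\bo{Y}=\C{R}_n\bo{M}/\C{R}_n\bo{Z}$ be the orbit of $x$ under the smooth group $\C{R}_n\bo{M}$. By the two assumptions, each of $x,y$ lies in the closure of the orbit of the other. Hence $y\in\bo{Y}$, and so $\gamma\in\bo{Y}(F_n[[t]])$.

The image of $\gamma$ under the map $\bo{Y}_F\to\bo{M}/\bo{Z}''$, induced by adjunction, is an $F[[t]]$-point extending $a\bo{Z}''$. By finiteness, $a\bo{Z}'$ extends as well.

{\bf Step 2.} Pull back $\bo{M}\to\bo{M}/\bo{Z}'$ along the extension from Step 1. We get a $\bo{Z}'$-torsor over $F[[t]]$ which is trivial over $F((t))$. Since $\bo{Z}'$ is smooth, Hensel's lemma shows that this torsor is the base change of its special fiber.

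By a theorem of Florence and Gille \cite[Thm 5.4]{FG}, a torsor under an affine algebraic $F$-group which has an $F((t))$-point has an $F$-point. An $F$-point of our special fiber is an element of $M$ conjugating $x$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LS}]
Let $\bo{P}'=\bo{M}\bo{U}'$ be a second parabolic subgroup. Let $g=mu\in\bo{O}$ with $m\in C$ and $u\in U$. We have to show that $g$ is $G$-conjugate to an element of $mU'$. All these data are defined over a finitely generated subfield, so we may assume that $F$ is finitely generated.

Choose a central cocharacter $\xi$ of $\bo{M}$ whose centralizer is $\bo{M}$. Set
\[
\ov{\bo{Y}}_P:=\bo{G}\times^{\bo{P}}\{(v,y): v\in\B{G}_m,\ y\in\xi(v)\ov{\bo{C}}\bo{U}\},
\]
where $\bo{P}$ acts on $y$ by conjugation. Replacing the closure $\ov{\bo{C}}$ by $\bo{C}$, we get a smooth dense open subvariety $\bo{Y}_P$. The map $[x,v,y]\mapsto(v,xyx^{-1})$ from $\ov{\bo{Y}}_P$ to $\B{G}_m\times\bo{G}$ is proper.

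The part of $\ov{\bo{Y}}_P$ where $v=1$ has dimension $\dim\bo{O}$, and its intersection with the complement of $\bo{Y}_P$ has smaller dimension. By equivariance, the fiber over $(1,g)$ is therefore finite and contained in $\bo{Y}_P$. The same holds for $\bo{P}'$.

The bundle $\bo{G}\to\bo{G}/\bo{P}$ is Zariski locally trivial. So a point of $\bo{Y}_P$ with values in a local $F$-algebra $A$ has the form $[x,v,\xi(v)m_1u_1]$, with all the entries defined over $A$. We call the $\bo{M}(A)$-conjugacy class of $m_1\in\bo{C}(A)$ its {\em type}.

For $v$ in a dense open subset of $\B{G}_m$, the operator $\Ad\xi(v)-1$ is invertible on $\Lie\bo{G}/\Lie\bo{M}$. Over this subset, the map $(u_1,m_1)\mapsto u_1\xi(v)m_1u_1^{-1}$ is an isomorphism from $\bo{U}\times\ov{\bo{C}}$ onto $\xi(v)\ov{\bo{C}}\bo{U}$ \cite[Lem 1.9]{KV}. Hence over this subset both $\ov{\bo{Y}}_P$ and $\ov{\bo{Y}}_{P'}$ are identified with the family $\bo{G}\times^{\bo{M}}\xi(v)\ov{\bo{C}}$. The resulting birational map commutes with the maps to $\B{G}_m\times\bo{G}$, and over this subset it preserves types.

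Let $\Gamma\subset\ov{\bo{Y}}_P\times\ov{\bo{Y}}_{P'}$ be the closure of its graph. The two projections of $\Gamma$ are proper and birational. Their fibers over the points above $(1,g)$ are finite, and these points are smooth. By Zariski's main theorem, the projections are isomorphisms over neighborhoods of these points.

Thus the birational map identifies a neighborhood of $\omega:=[1,1,g]\in\bo{Y}_P(F)$ with a neighborhood of a point $\omega'\in\bo{Y}_{P'}(F)$ lying above $(1,g)$. Let $m'\in\bo{C}(F)$ represent the type of $\omega'$. Then $g$ is $G$-conjugate to an element of $m'U'$.

The arc $[1,1+t,\xi(1+t)g]$ passes through $\omega$ and has type $m$. Its image is an arc in $\bo{Y}_{P'}$ through $\omega'$, whose generic point has type $m$. Hence $m\rightsquigarrow m'$. Exchanging the roles of $\omega$ and $\omega'$, we get $m'\rightsquigarrow m$. By Lemma \ref{L:arc}, the elements $m$ and $m'$ are $M$-conjugate, and the theorem follows.
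\end{proof}

\begin{thebibliography}{ABPS}

\bibitem[Am]{Am} F. Ambrosio, {\em Birational sheets in reductive groups}, arXiv:2002.11551.

\bibitem[Ar1]{Ar1} J. Arthur, {\em On elliptic tempered characters}, Acta Math. 171 (1993).

\bibitem[Ar2]{Ar2} J. Arthur, {\em On the Fourier transforms of weighted orbital integrals}, J. Reine Angew. Math. 452 (1994).

\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, {\em On the local Langlands correspondence for non-tempered representations}, M\"unster J. Math. 7 (2014).

\bibitem[Ben]{Ben} Y. Benoist, {\em Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).

\bibitem[Be1]{Be1} J. Bernstein, {\em Le ``centre" de Bernstein} (r\'edig\'e par P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[Be2]{Be2} J. Bernstein, {\em Second adjointness for representations of reductive $p$-adic groups}, preprint, 1987.

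\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, {\em Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BK]{BK} A. Braverman and D. Kazhdan, {\em Invariant distributions and common denominators in the Bernstein center}, arXiv:2611.22801.

\bibitem[Br]{Br} K. Brown, {\em Cohomology of groups}, Springer, 1982.

\bibitem[Bu]{Bu} C. Bushnell, {\em Representations of reductive $p$-adic groups: localization of Hecke algebras and applications}, J. London Math. Soc. 63 (2001).

\bibitem[Ca]{Ca} W. Casselman, {\em Characters and Jacquet modules}, Math. Ann. 230 (1977).

\bibitem[Cl]{Cl} L. Clozel, {\em Orbital integrals on $p$-adic groups: a proof of the Howe conjecture}, Ann. of Math. 129 (1989).

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, {\em Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[Da]{Da} J.-F. Dat, {\em On the $K_0$ of a $p$-adic group}, Invent. Math. 140 (2000).

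\bibitem[De]{De} P. Deligne, {\em Le support du caract\`ere d'une repr\'esentation supercuspidale}, C. R. Acad. Sci. Paris 283 (1976).

\bibitem[FS]{FS} L. Fargues and P. Scholze, {\em Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[FG]{FG} M. Florence and P. Gille, {\em Residues on affine Grassmannians}, J. Reine Angew. Math. 776 (2021).

\bibitem[HKW]{HKW} D. Hansen, T. Kaletha and J. Weinstein, {\em On the Kottwitz conjecture for local shtuka spaces}, Forum Math. Pi 10 (2022).

\bibitem[He]{He} V. Heiermann, {\em Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. 17 (2011).

\bibitem[Ka]{Ka} F. Kassel, {\em Proper actions on corank-one reductive homogeneous spaces}, J. Lie Theory 18 (2008).

\bibitem[KV]{KV} D. Kazhdan and Y. Varshavsky, {\em Geometric approach to parabolic induction}, arXiv:1504.07859.

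\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein, {\em Induced unipotent classes}, J. London Math. Soc. 19 (1979).

\bibitem[MS]{MS} R. Meyer and M. Solleveld, {\em Characters and growth of admissible representations of reductive $p$-adic groups}, arXiv:0908.1489.

\bibitem[MT]{MT} A. Moy and M. Tadi\'c, {\em Conjugacy class asymptotics, orbital integrals, and the Bernstein center: the case of $SL(2)$}, Represent. Theory 9 (2005).

\bibitem[Re]{Re} D. Renard, {\em Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem[SS]{SS} P. Sally and J. Shalika, {\em The Fourier transform of orbital integrals on $SL_2$ over a $p$-adic field}, in: Lie group representations II, Lecture Notes in Math. 1041, Springer, 1984.

\bibitem[Si]{Si} A. Silberger, {\em The Knapp--Stein dimension theorem for $p$-adic groups}, Proc. Amer. Math. Soc. 68 (1978); correction, ibid. 76 (1979).

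\bibitem[Wa]{Wa} J.-L. Waldspurger, {\em La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\end{thebibliography}
\end{document}
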